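\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rthm}{Ramsey's Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\st}{\operatorname{\mathbf{st}}}
\newcommand{\sr}{\operatorname{\mathbf{sr}}}
\newcommand{\ir}{\operatorname{\mathbf{ir}}}
\newcommand{\ap}{\operatorname{ap}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\eqi}{\leftrightarrow}
\newcommand{\con}[1]{\underline{#1}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ADC}{\mathbf{ADC}}
\newcommand{\ACC}{\mathbf{ACC}}
\newcommand{\SPOT}{\mathbf{SPOT}}
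\newcommand{\SCOT}{\mathbf{SCOT}}
\newcommand{\SPOTS}{\mathbf{SPOTS}}
\newcommand{\SCOTS}{\mathbf{SCOTS}}
\newcommand{\ax}[1]{\mathbf{#1}}

\begin{document}

\title[Conservativity of Multi-level Nonstandard Analysis]
{A Direct Proof of the Conservativity of Multi-level Nonstandard Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hrbacek's nonstandard set theory $\SCOTS$ has infinitely many levels of standardness, linked by elementary embeddings, and yet it is a conservative extension of $\ZF$ with the Axiom of Dependent Choice ($\ADC$). The original proof builds an iterated ultrapower inside a generic extension of a countable model. This paper proves the theorem by translating $\SCOTS$ directly into $\ZF+\ADC$. The translation is justified by Ramsey's Theorem and one diagonal argument. It needs no ultrafilters, ultrapowers or generic extensions, and the proof is finitistic as it stands.
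\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An unlimited integer determines a nonprincipal ultrafilter, so the usual foundations of Nonstandard Analysis involve more of the Axiom of Choice than ordinary mathematics does. Hrbacek and Katz~\cite{HK}, building on forcing methods of Enayat and Spector, showed that this can be avoided by restricting Standardization. Their theories $\SPOT$ and $\SCOT$ are conservative over $\ZF$ and $\ZF+\ADC$ respectively, where $\ADC$ is the Axiom of Dependent Choice.

Some arguments in combinatorics need several levels of standardness together with embeddings between them. The leading example is Jin's proof of Szemer\'edi's Theorem~\cite{Jin}. Hrbacek~\cite{H} introduced multi-level theories $\SPOTS\subseteq\SCOTS$ that accommodate Jin's argument, and proved:

\medskip
\emph{$\SCOTS$ is a conservative extension of $\ZF+\ADC$.}
\medskip

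His proof, the only one we know of, passes through three structures. A countable, possibly ill-founded model of $\ZF+\ADC$ is first extended by a generic ultrafilter. One needs to know that the extension has no new countable subsets of the ground model, and that it satisfies $\ZF+\ADC$ with a predicate for the ground model. Inside it one forms the direct limit of the ultrapowers by the tensor powers of the ultrafilter. The axioms are then obtained from the theory of iterated ultrapowers (an intersection property, a Factoring Lemma, $\omega_1$-saturation) and from further forcing arguments.

The objective of this paper is to prove the theorem without constructing any of these structures. A nonstandard object is represented by a function of finitely many elements of a variable infinite set $x\subseteq\N$. Its level records which elements are used, and the embeddings renumber them. A forcing relation for such objects is defined by recursion on formulas alone. The theory of iterated ultrapowers is replaced by three observations.
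\begin{itemize}
\item Ramsey's Theorem and countable choice give Transfer at all levels at once, and show that renumbering is an isomorphism.
\item The intersection of two levels is found by moving the elements of $x$ one at a time.
\item The shift axiom reduces to an implication between prenex formulas, which has an inductive proof with three short cases.
\end{itemize}
Apart from Ramsey's Theorem we quote only the soundness of Boolean-valued logic. No result of \cite{H} or \cite{HK} is used.

Several ingredients come from earlier work. The forcing conditions are those of~\cite{H}, and so is the plan of deriving Dependent Choice from diagonalization and Standardization with standard parameters from homogeneity. Our names are essentially the usual representatives of elements of an iterated ultrapower. The use of forcing as a syntactic translation is surveyed by Avigad~\cite{A}; Towsner~\cite{T} eliminates ultrafilters from extensions of second-order arithmetic in this way. Obtaining indiscernible generators from Ramsey's Theorem goes back to Ehrenfeucht and Mostowski~\cite{EM} and, for arithmetic, to Gaifman~\cite{G}. Behind our use of it is the well-known fact that the tensor powers of a selective ultrafilter are generated by homogeneous sets (compare Blass~\cite{B}). Describing a level by the values of standard functions at one point is also a familiar device; see~\cite{KR}.

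Section~\ref{theories} lists the axioms. Section~\ref{forcing} defines the translation, and Section~\ref{conservativity} verifies the axioms and completes the proof. The model-theoretic form of the theorem given in~\cite{H} is recovered at the end.

\section{Theories \textbf{SPOTS} and \textbf{SCOTS}}\label{theories}

We follow \cite[Sections 2 and 4]{H}. Besides $u=v$ and $u\in v$, the language has atomic formulas $\sr(u,v)$ and $\ir(u,u',v)=w$.\footnote{Axiom $\ax{IS}$(1) makes $\ir$ a partial operation, so we treat its graph as a four-place predicate.}
Formulas without $\sr$ and $\ir$ are \emph{$\in$--formulas}. A set $v$ is \emph{standard}, written $\st(v)$, if $\sr(\emptyset,v)$. The letters $\sfa,\sfb,\sfc,\sfd$ denote \emph{labels}, that is, standard finite subsets of $\N$. In particular each standard $r=\{0,\dots,r-1\}$ is a label. We write $v\in\bbS_\sfa$ for $\sr(\sfa,v)$ and $\I_\sfa^\sfb(v)=w$ for $\ir(\sfa,\sfb,v)=w$, and put
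\[
r\oplus\sfa=\{r+i\mid i\in\sfa\},\qquad r\boxplus\sfa=r\cup(r\oplus\sfa).
\]

\begin{defn}
\emph{Admissible} formulas are built from $u=v$, $u\in v$, $v\in\bbS_\sfa$ and $\I_\sfa^\sfb(u)=v$ by connectives and the quantifiers $\forall v\in\bbS_\sfa$ and $\exists v\in\bbS_\sfa$; the labels are parameters. For admissible $\Phi$, the formula $\Phi^{\uparrow r}$ results from changing every subscript and superscript $\sfa$ to $r\boxplus\sfa$.
\end{defn}

The theory $\SPOTS$ consists of $\ZF$, with its schemata for $\in$--formulas only, and the following axioms.

\medskip\noindent
$\ax{GT}$ (Generalized Transfer) For $\in$--formulas $\phi$ and all $\sfa$,
\[
\forall\bar u\in\bbS_\sfa\,\bigl(\forall v\in\bbS_\sfa\,\phi(v,\bar u)\to\forall v\,\phi(v,\bar u)\bigr).
\]
The case $\sfa=\emptyset$ is the Transfer axiom $\ax{T}$.

\medskip\noindent
$\ax{O}$ (Nontriviality) $\exists v\in\N\cap\bbS_1\ \forall^{\st}n\in\N\,(n\ne v)$.

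\medskip\noindent
$\ax{IS}$ (Structural axioms)
\begin{enumerate}
\item If $\sr(u,v)$, then $u$ is a label. If $\ir(u,u',v)=w$, then $u$ and $u'$ are labels of equal size.
\item Every set belongs to some $\bbS_\sfa$.
\item $\bbS_{\sfa\cap\sfb}=\bbS_\sfa\cap\bbS_\sfb$.
\item If $|\sfa|=|\sfb|=|\sfc|$, then $\I_\sfa^\sfb$ is an $\in$--isomorphism of $\bbS_\sfa$ onto $\bbS_\sfb$ with inverse $\I_\sfb^\sfa$, the map $\I_\sfa^\sfa$ is the identity, and $\I_\sfa^\sfb$ followed by $\I_\sfb^\sfc$ is $\I_\sfa^\sfc$.
\item If $|\sfa|=|\sfb|$ and the increasing bijection $\sfa\to\sfb$ takes $\sfc\subseteq\sfa$ onto $\sfd$, then $\I_\sfa^\sfb$ agrees with $\I_\sfc^\sfd$ on $\bbS_\sfc$.
\end{enumerate}

\medskip\noindent
$\ax{SP}$, $\ax{SF}$, $\ax{SN}$ (Standardization) The statement
\begin{equation}\label{stand}
\exists^{\st}S\subseteq A\ \forall^{\st}v\,\bigl(v\in S\eqi v\in A\wedge\Phi(v)\bigr)
\end{equation}
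holds in each of the following cases, where $\Phi$ is in the full language.
\begin{itemize}
\item $\ax{SP}$: $A=\N$ and $\Phi(v)$ is $v\in B$, for an arbitrary $B\subseteq\N$.
\item $\ax{SF}$: $A$ is standard and finite, and $\Phi$ has arbitrary parameters.
\item $\ax{SN}$: $A$ is standard and $\Phi$ has standard parameters.
\end{itemize}

\medskip\noindent
$\ax{HO}$ (Homogeneous Shift) For admissible $\Phi(\bar v)$, standard $r\in\N$ and all $\sfa$,
\[
\forall\bar v\in\bbS_\sfa\,\bigl(\Phi(\bar v)\eqi\Phi^{\uparrow r}(\I_\sfa^{r\oplus\sfa}(\bar v))\bigr).
\]
Here and below, operations are applied to tuples term by term.

\medskip
The theory $\SCOTS$ is $\SPOTS+\ax{DC}$, where, as in \cite[Section 4]{H}, Dependent Choice is postulated level by level.

\medskip\noindent
$\ax{DC}$ (Dependent Choice) Let $\Phi$ be any formula, with arbitrary parameters. If $\forall u\in\bbS_\sfa\,\exists v\in\bbS_\sfa\,\Phi(u,v)$, then each element of $\bbS_\sfa$ is the first term of a sequence $\langle b_n\mid n\in\N\rangle\in\bbS_\sfa$ with $\forall^{\st}n\in\N\ \Phi(b_n,b_{n+1})$.

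\begin{thm}[{Hrbacek \cite[Theorem 4.6]{H}}]\label{main}
$\SCOTS$ and $\ZF+\ADC$ prove the same $\in$--sentences.
\end{thm}

The proof occupies the next two sections.

\section{Names and forcing}\label{forcing}

Until Subsection~\ref{end} we argue in $\ZF+\ADC$; assertions about formulas are schemata. We use $\ADC$ and its consequence $\ACC$ (Countable Choice) also for definable classes. As usual, Collection confines the choices to a sufficiently large $V_\alpha$.

\subsection{Names}
Let $\Fin$ be the set of finite subsets of $\N$ and $\bbP$ the set of infinite ones. Elements of $\bbP$ are \emph{conditions}. \emph{The letters $p,q,x,y$ always denote conditions}, $\sfa,\sfb,\sfc,\sfd$ now denote elements of $\Fin$, and $F,G,H$ denote functions with domain $\Fin$ unless another domain is specified. A set of conditions is \emph{dense below} $p$ if every $q\subseteq p$ has a subset that belongs to it.

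Let $x_0<x_1<\cdots$ enumerate $x$, and put $x[t]=\{x_i\mid i\in t\}$ for $t\subseteq\N$. Thus $x[r]$ consists of the first $r$ elements of $x$.

\begin{defn}
An \emph{$\sfa$-name} is a function on $\bbP$ of the form
\[
F_\sfa(x)=F(x[\sfa]),
\]
or equivalently, one whose value at $x$ depends only on $x[\sfa]$. A \emph{name} is an $\sfa$-name for some $\sfa$. The letters $f,g,h$ denote names.
\end{defn}

If $\sfc\subseteq\sfa$, then every $\sfc$-name is an $\sfa$-name. Hence any finitely many names are $n$-names for a common $n$. The $\emptyset$-names are the constant functions. The constant with value $z$ is written $\con z$, but we do not underline labels and natural numbers.

\subsection{Forcing}
We take $\neg,\wedge,\forall$ as primitive. A \emph{statement} is a formula of $\SCOTS$ with names assigned to its free variables.

\begin{defn}\label{defforce}
A condition $q$ \emph{verifies}
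\begin{itemize}
\item $\phi(\bar f)$, where $\phi$ is an $\in$--formula, if $\phi(\bar f(x))$ holds for all $x\subseteq q$;
\item $\sr(h,f)$, if it verifies $h=\sfa\wedge f=F_\sfa$ for some $\sfa$ and $F$;
\item $\ir(h,h',f)=g$, if it verifies $h=\sfa\wedge h'=\sfb\wedge f=F_\sfa\wedge g=F_\sfb$ for some $\sfa,\sfb,F$ with $|\sfa|=|\sfb|$.
\end{itemize}
For atomic $\Phi$, we let $p\Vdash\Phi$ (``$p$ \emph{forces} $\Phi$'') if the conditions verifying $\Phi$ are dense below $p$. Further,
\begin{align*}
p\Vdash\neg\Phi\quad&\text{iff\quad no $q\subseteq p$ forces $\Phi$},\\
p\Vdash\Phi\wedge\Psi\quad&\text{iff\quad $p\Vdash\Phi$ and $p\Vdash\Psi$},\\
p\Vdash\forall v\,\Phi(v)\quad&\text{iff\quad $p\Vdash\Phi(g)$ for every name $g$}.
\end{align*}
A statement \emph{is forced} if every condition forces it.
\end{defn}

For each formula $\Phi$, the expression $p\Vdash\Phi(\bar f)$ is an $\in$--formula in the variables $p,\bar f$. This is our translation.

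\begin{prop}\label{logic}
If $p\Vdash\Phi$, then every $q\subseteq p$ forces $\Phi$. If the conditions forcing $\Phi$ are dense below $p$, then $p\Vdash\Phi$. The statements forced by $p$ are closed under deduction in classical logic with equality.
\end{prop}

\begin{proof}
The first two assertions say that $\|\Phi\|=\{p\mid p\Vdash\Phi\}$ is a regular open subset of $(\bbP,\subseteq)$. Provably in $\ZF$, these subsets form a complete Boolean algebra, in which infima are intersections and the complement of $U$ is $\{p\mid\text{no $q\subseteq p$ is in }U\}$. The values of atomic statements are regular open by the form of their definition. The other clauses are then the usual rules of Boolean evaluation, for which classical logic is sound (see Jech~\cite[Chapter 14]{J}). As for the equality axioms, every condition verifies $f=f$, verification passes to subsets, and a condition that verifies $f=g$ and an atomic $\Phi(f)$ verifies $\Phi(g)$.
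\end{proof}

We use these facts without mention. In particular, an implication is forced as soon as each condition that forces its hypothesis has a subset that forces its conclusion.

\begin{prop}\label{quant}
\emph{(a)} $p\Vdash\forall v\in\bbS_\sfa\,\Phi(v)$ iff $p\Vdash\Phi(F_\sfa)$ for all $F$. Dually, $p\Vdash\exists v\in\bbS_\sfa\,\Phi(v)$ iff the conditions that force $\Phi(F_\sfa)$ for some $F$ are dense below $p$.

\emph{(b)} Let $|\sfa|=|\sfb|$. Then $p\Vdash\forall u,v\,(\I_\sfa^\sfb(u)=v\to\Phi(u,v))$ iff $p\Vdash\Phi(F_\sfa,F_\sfb)$ for all $F$.
\end{prop}

\begin{proof}
Every condition verifies $F_\sfa\in\bbS_\sfa$, which gives one direction of~(a). Conversely, suppose that $p$ forces all $\Phi(F_\sfa)$ and that $q\subseteq p$ forces $g\in\bbS_\sfa$. Some subset of $q$ forces $g=F_\sfa$ for some $F$, and hence forces $\Phi(g)$. The proof of (b) is the same.
\end{proof}

\subsection{Ramsey's Theorem and diagonalization}
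The following classical result~\cite{R} is provable in $\ZF$.

\begin{rthm}
If the $n$-element subsets of an infinite set $p\subseteq\N$ are colored with finitely many colors, then there is an infinite $q\subseteq p$ whose $n$-element subsets all have the same color.
\end{rthm}

We also need witnesses for quantifiers. Let $\phi(v,\bar u)$ be an $\in$--formula and let $\bar f=\bar F_\sfa$ be $\sfa$-names. By $\ACC$, choose for each $t\in\Fin$ a set $G(t)$ that is a counterexample to $\forall v\,\phi(v,\bar F(t))$ if there is any. Then $g=G_\sfa$ is an $\sfa$-name, and
\begin{equation}\label{witness}
\phi(g(x),\bar f(x))\to\forall v\,\phi(v,\bar f(x))\qquad\text{for all }x.
\end{equation}

\begin{prop}[\L o\'s's Theorem for names]\label{los}
Let $\phi$ be an $\in$--formula. Then $p\Vdash\phi(\bar f)$ iff $\{x\mid\phi(\bar f(x))\}$ is dense below $p$.
\end{prop}

\begin{proof}
The truth value of $\phi(\bar f(x))$ depends only on $x[n]$, for some $n$. By Ramsey's Theorem every condition has a subset that verifies $\phi(\bar f)$ or verifies $\neg\phi(\bar f)$. So the following are equivalent:
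\begin{enumerate}
\item[(i)] $\{x\mid\phi(\bar f(x))\}$ is dense below $p$;
\item[(ii)] no $q\subseteq p$ verifies $\neg\phi(\bar f)$;
\item[(iii)] the conditions verifying $\phi(\bar f)$ are dense below $p$.
\end{enumerate}
We show by induction on $\phi$ that they are equivalent to $p\Vdash\phi(\bar f)$. For atomic $\phi$, (iii) is the definition. For a conjunction, use (iii) and shrink twice. Next, $p\Vdash\neg\phi(\bar f)$ iff (ii) fails for $\phi$ at every condition contained in $p$, and this is (iii) for $\neg\phi$. Finally, by \eqref{witness}, (i) holds for $\forall v\,\phi(v,\bar f)$ iff it holds for $\phi(g,\bar f)$ for every name $g$.
\end{proof}

In particular, an $\in$--statement that is true at every $x$ is forced, and
\begin{equation}\label{absolute}
p\Vdash\phi(\con{z_1},\dots,\con{z_k})\quad\text{iff}\quad\phi(z_1,\dots,z_k).
\end{equation}
By \eqref{absolute} and Proposition~\ref{quant}, in checking an axiom we may replace its parameters from $\bbS_\sfa$ by $\sfa$-names, its standard parameters by constants, and its labels by elements of $\Fin$. Expressions such as $\sfa\cap\sfb$ and $r\boxplus\sfa$ keep their ordinary values.

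In the next proposition, an indexed family of formulas means a single formula whose parameters are names given as a function of the index.

\begin{prop}[Diagonalization]\label{diag}
\emph{(a)} Suppose that
\[
p\Vdash\forall u\in\bbS_\sfa\,\exists v\in\bbS_\sfa\,\Phi_n(u,v)\qquad\text{for all }n\in\N,
\]
and let $f_0$ be an $\sfa$-name. There are $\sfa$-names $f_1,f_2,\dots$ and $q\subseteq p$ such that $q\Vdash\Phi_n(f_n,f_{n+1})$ for all $n$.

\emph{(b)} Suppose that $Z$ is at most countable and $p\Vdash\exists^{\st}v\,\Phi_z(v)$ for all $z\in Z$. There are a function $H$ on $Z$ and $q\subseteq p$ such that $q\Vdash\Phi_z(\con{H(z)})$ for all $z\in Z$.
\end{prop}

\begin{proof}
By Proposition~\ref{quant} and $\ADC$, choose $p=p^0\supseteq p^1\supseteq\cdots$ and $\sfa$-names $f_{n+1}$ with $p^{n+1}\Vdash\Phi_n(f_n,f_{n+1})$. Let $q=\{m_0<m_1<\cdots\}$, where $m_n$ is the least element of $p^n$ above the earlier ones. Then $q\subseteq p$, and each $x\subseteq q$ has the infinite subset $x\cap p^{n+1}$, which forces $\Phi_n(f_n,f_{n+1})$. So $q$ forces this statement too. After enumerating $Z$, part (b) is the case in which $\sfa=\emptyset$ and $u$ does not occur.
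\end{proof}

\section{Conservativity}\label{conservativity}

We show that each axiom of $\SCOTS$ is forced.

\subsection{Transfer and the structural axioms}

\begin{prop}\label{basic}
The axioms of $\ZF$, $\ax{GT}$, $\ax{O}$ and $\ax{IS}$ are forced.
\end{prop}

\begin{proof}
For $\ZF$ use \eqref{absolute}. For $\ax{GT}$, given $\sfa$-names $\bar f$, take $g$ as in \eqref{witness}; both $g\in\bbS_\sfa$ and $\phi(g,\bar f)\to\forall v\,\phi(v,\bar f)$ are forced. The $1$-name $x\mapsto\min x$ witnesses $\ax{O}$, since for each $n$ the set $\{x\mid\min x\ne n\}$ is dense. Parts (1) and (2) of $\ax{IS}$ are immediate from the definitions.

(3) An $(\sfa\cap\sfb)$-name is both an $\sfa$-name and a $\sfb$-name, which gives one inclusion. Conversely, a condition that forces $f\in\bbS_\sfa\cap\bbS_\sfb$ has a subset $q$ that verifies $f=F_\sfa=G_\sfb$ for some $F,G$. It suffices to show that
\[
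f(x)=f(y)\quad\text{whenever $x,y\subseteq q$ and $x[\sfa\cap\sfb]=y[\sfa\cap\sfb]$},
\]
for then $q$ verifies $f=H_{\sfa\cap\sfb}$ for some $H$. Let $m_i=\max(x_i,y_i)$ and
\[
x^k=\{x_0<\dots<x_{k-1}<m_k<m_{k+1}<\cdots\}\subseteq q .
\]
The enumerations of $x^k$ and $x^{k+1}$ can differ only in position $k$, and they do not differ if $k\in\sfa\cap\sfb$. So they agree on $\sfa$ or they agree on $\sfb$, and in either case $f(x^k)=f(x^{k+1})$. For large $k$ we have $x^k[\sfa]=x[\sfa]$. Hence $f(x)=f(x^0)=f(\{m_0,m_1,\dots\})$, and by symmetry $f(y)$ has the same value.

(4) Let $|\sfa|=|\sfb|=n$ and fix $F,G$. By Ramsey's Theorem every condition has a subset $x$ such that the truth values of $F(t)=G(t)$ and of $F(t)\in G(t)$ are constant on the $n$-element sets $t\subseteq x$. By Proposition~\ref{los},
\[
(F_\sfa=G_\sfa\eqi F_\sfb=G_\sfb)\ \wedge\ (F_\sfa\in G_\sfa\eqi F_\sfb\in G_\sfb)
\]
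is forced. By Proposition~\ref{quant}, $\I_\sfa^\sfb$ is therefore forced to be an $\in$--isomorphism of $\bbS_\sfa$ onto $\bbS_\sfb$ that sends $F_\sfa$ to $F_\sfb$. The laws for identity, inverse and composition follow from this description.

(5) Given $F$, define $G$ on $|\sfa|$-element sets by $G(t)=F(t')$, where $t'$ is the image of $\sfc$ under the increasing bijection $\sfa\to t$, and let $G(t)=\emptyset$ elsewhere. Then $G_\sfa=F_\sfc$ and $G_\sfb=F_\sfd$. So both maps send $F_\sfc$ to $F_\sfd$.
\end{proof}

\subsection{Dependent Choice and Standardization}

\begin{prop}\label{dc}
$\ax{DC}$ is forced.
\end{prop}

\begin{proof}
Let $p$ force the hypothesis and let $f_0$ be an $\sfa$-name. Take $f_1,f_2,\dots$ and $q$ from Proposition~\ref{diag}(a), with $\Phi_n=\Phi$. The function $h(x)=\langle f_n(x)\mid n\in\N\rangle$ is an $\sfa$-name. For each $n$, the statement ``$h$ is a sequence with domain $\N$ whose $n$-th term is $f_n$'' is true at every $x$, hence forced. So $q$ forces that $h$ is the required sequence.
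\end{proof}

\begin{prop}\label{standardization}
$\ax{SP}$, $\ax{SF}$ and $\ax{SN}$ are forced.
\end{prop}

\begin{proof}
Say that $q$ \emph{decides} a statement if it forces the statement or its negation. If $q$ decides $\Phi(\con z)$ for all $z\in A$, then $q$ forces \eqref{stand} for $\con A$, with the witness $\con S$, where $S=\{z\in A\mid q\Vdash\Phi(\con z)\}$. So it suffices to find such a $q$ inside any given condition.

For $\ax{SP}$ and $\ax{SF}$ the set $A$ is at most countable. Apply Proposition~\ref{diag}(b) to the forced statements $\exists^{\st}v\,(v=1\eqi\Phi(\con z))$, $z\in A$.

For $\ax{SN}$ we show that every condition will do. Fix $p$, and put $f^p(x)=f(p[x])$ and $F^p(t)=F(p[t])$. Then $(F_\sfa)^p=(F^p)_\sfa$ for all $\sfa$. Every function on $\Fin$ has the form $F^p$, because $t\mapsto p[t]$ is injective. So $f\mapsto f^p$ maps the names onto the names, and it fixes the constants. Also, $q\mapsto p[q]$ is an inclusion isomorphism of $\bbP$ onto the conditions contained in $p$. It follows from Definition~\ref{defforce} that $p[q]$ verifies an atomic $\Psi(\bar f)$ iff $q$ verifies $\Psi(\bar f^{\,p})$, and then by induction that
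\[
p[q]\Vdash\Psi(\bar f)\quad\text{iff}\quad q\Vdash\Psi(\bar f^{\,p})
\]
for every formula $\Psi$. Take $q=\N$ and let $\bar f$ be constants. We see that $p\Vdash\Psi(\bar f)$ iff $\N\Vdash\Psi(\bar f)$. Thus a statement with constant parameters is forced by all conditions or by none, and in the second case its negation is forced.
\end{proof}

\subsection{Homogeneous Shift}
Fix $r\in\N$. The \emph{shift} of a name $h$ is
\[
h^+(x)=h(x\setminus x[r]).
\]
Thus $(F_\sfa)^+=F_{r\oplus\sfa}$, and constants are unchanged. As in~\cite{H}, a formula $\Psi$ is \emph{special} if it consists of a string of quantifiers over $\bbS_0$ followed by an $\in$--formula. Let $\Psi^r$ be the same formula with these quantifiers ranging over $\bbS_r$.

\begin{prop}\label{shift}
Let $\Psi$ be special, and let $\bar G$ be a possibly empty tuple of functions on $\Fin$. If $p\Vdash\Psi(\con{\bar G(s)},\bar h)$ for all $s\in\Fin$, then $p\Vdash\Psi^r(\bar G_r,\bar h^+)$.
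\end{prop}

\begin{proof}
We use induction on the number of quantifiers over $\bbS_0$.

Suppose that $\Psi$ is an $\in$--formula. Given $q\subseteq p$, let $s=q[r]$. By Proposition~\ref{los} some $x\subseteq q\setminus s$ satisfies $\Psi(\bar G(s),\bar h(x))$. For $y=s\cup x\subseteq q$ this says $\Psi(\bar G_r(y),\bar h^+(y))$. Now apply Proposition~\ref{los} again.

Suppose that $\Psi$ is $\forall w\in\bbS_0\,\Theta$. For every $H$ we have $p\Vdash\Theta(\con{H(s)},\con{\bar G(s)},\bar h)$ for all $s$, so $p\Vdash\Theta^r(H_r,\bar G_r,\bar h^+)$ by induction. Apply Proposition~\ref{quant}.

Suppose that $\Psi$ is $\exists w\in\bbS_0\,\Theta$. Given $p'\subseteq p$, Proposition~\ref{diag}(b) yields $H$ and $q\subseteq p'$ such that $q\Vdash\Theta(\con{H(s)},\con{\bar G(s)},\bar h)$ for all $s$. By induction $q\Vdash\Theta^r(H_r,\bar G_r,\bar h^+)$. Apply Proposition~\ref{quant} once more.
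\end{proof}

\begin{prop}\label{ho}
$\ax{HO}$ is forced.
\end{prop}

\begin{proof}
We reduce admissible formulas to special ones. Let $\nu_\sfa$ be the name $x\mapsto x[\sfa]$. Let $\ap(w,t)$ be $w(t)$ if $w$ is a function defined at $t$, and $\emptyset$ otherwise. Consider the equation
\[
F(s\cup t)=\ap(G(s),t),
\]
for $s,t\in\Fin$ such that $|s|=r$ and all elements of $s$ precede all elements of $t$. For every $F$ there is a $G$ that satisfies it, and for every $G$ there is an $F$. It implies that $F_{r\boxplus\sfa}(x)=\ap(G_r(x),\nu_\sfa^+(x))$ for all $\sfa$ and $x$. By Propositions~\ref{quant} and~\ref{los}, the following are therefore forced, for all $u,v$:
\begin{align*}
v\in\bbS_{r\boxplus\sfa}\ &\eqi\ \exists w\in\bbS_r\ \bigl(v=\ap(w,\nu_\sfa^+)\bigr),\\
\I_{r\boxplus\sfa}^{r\boxplus\sfb}(u)=v\ &\eqi\ |\sfa|=|\sfb|\wedge\exists w\in\bbS_r\ \bigl(u=\ap(w,\nu_\sfa^+)\wedge v=\ap(w,\nu_\sfb^+)\bigr).
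\end{align*}
The same equivalences with $0$ in place of $r$ describe $\bbS_\sfa$ and $\I_\sfa^\sfb$ in terms of $\bbS_0$, $\nu_\sfa$ and $\nu_\sfb$.

Let $\Phi$ be admissible and let $\bar f$ be names. Use the equivalences for $0$ to rewrite the atomic subformulas of $\Phi(\bar f)$, and to replace each quantification $\mathsf{Q}v\in\bbS_\sfa\,\Theta(v)$ by $\mathsf{Q}w\in\bbS_0\,\Theta(\ap(w,\nu_\sfa))$. The result is built from $\in$--formulas by connectives and quantifiers over $\bbS_0$. Moving these quantifiers to the front gives a special statement $\Psi(\bar h)$, where $\bar h$ lists $\bar f$, the labels $\sfa$ of $\Phi$ (as constants), and their names $\nu_\sfa$. The same steps, using the equivalences for $r$, turn $\Phi^{\uparrow r}(\bar f^+)$ into $\Psi^r(\bar h^+)$. So
\[
\Phi(\bar f)\eqi\Psi(\bar h)\qquad\text{and}\qquad\Phi^{\uparrow r}(\bar f^+)\eqi\Psi^r(\bar h^+)
\]
are forced. Proposition~\ref{shift}, with $\bar G$ empty, now shows that $\Phi(\bar f)\to\Phi^{\uparrow r}(\bar f^+)$ is forced. The converse follows by applying this to the admissible formula $\neg\Phi$. Finally, if $\bar f$ are $\sfa$-names, then $\I_\sfa^{r\oplus\sfa}(\bar f)=\bar f^+$ is forced.
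\end{proof}

\subsection{Conservativity of \textbf{SCOTS} over \textbf{ZF} + \textbf{ADC}}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\SCOTS$ proves an $\in$--sentence $\theta$. By Propositions~\ref{basic}--\ref{standardization} and~\ref{ho}, $\ZF+\ADC$ proves that each axiom used is forced. By Proposition~\ref{logic} it proves that $\theta$ is forced, and by \eqref{absolute} it proves $\theta$.

For the converse we derive $\ADC$ in $\SCOTS$. By Transfer it suffices to consider standard $A$, $R$ and $b\in A$ with $\forall u\in A\,\exists v\in A\,(uRv)$. Let $\Phi(u,v)$ be $u\in A\to(v\in A\wedge uRv)$. Transfer gives $\forall^{\st}u\,\exists^{\st}v\,\Phi(u,v)$. Then $\ax{DC}$ for $\sfa=\emptyset$ gives a standard sequence with $b_0=b$ and $\Phi(b_n,b_{n+1})$ for all standard $n$, hence for all $n$ by Transfer. By induction, $b_n\in A$ and $b_nRb_{n+1}$ for all $n$.
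\end{proof}

This argument is an explicit procedure for rewriting formal proofs. It is therefore finitistic without the passage through $\mathbf{WKL}_0$ made in \cite[Subsection 7.4]{H}. It also yields the model-theoretic statement \cite[Proposition 7.1]{H}.

\begin{prop}
Each countable model $\cM$ of $\ZF+\ADC$ is the standard universe of some model of $\SCOTS$.
\end{prop}

\begin{proof}
Interpret Section~\ref{forcing} in $\cM$. Choose, outside $\cM$, a decreasing sequence of conditions that meets each of the countably many dense sets of conditions in $\cM$. Call a statement \emph{true} if some term of the sequence forces it. For given $\Phi$ and $f$, each of the following is a dense set in $\cM$: the conditions that decide $\Phi$; those that force $\forall v\,\Phi(v)$ or some $\neg\Phi(g)$; and those that force $\neg\st(f)$ or some $f=\con z$.

The first two kinds of sets ensure that truth commutes with $\neg$ and $\forall$, and it clearly commutes with $\wedge$. Hence the names of $\cM$, taken modulo true equality and with the true atomic relations, form a structure that satisfies exactly the true statements. It is thus a model of $\SCOTS$. By the third kind of sets and \eqref{absolute}, $z\mapsto\con z$ induces an isomorphism of $\cM$ onto its standard universe.
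\end{proof}

\textbf{Final Remark.}
Theorem~\ref{main} implies that every $\in$--sentence provable in $\SPOTS$ is provable in $\ZF+\ADC$. The corresponding claim for $\ZF+\ACC$ is withdrawn in the note that opens~\cite{H}, and the claim for $\ZF$ is a conjecture there. We prove neither. Our only use of $\ADC$ beyond $\ACC$ is in Proposition~\ref{diag}, but that proposition is needed for the existential step of Proposition~\ref{shift}.

\end{document}
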